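\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{key}{Key Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bm}{\partial_{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\CAT}{\mathrm{CAT}(0)}

\title{A Short Proof of the Main Properties of the Morse Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cordes proved that the Morse boundary of a proper geodesic space is a visibility space and a quasi-isometry invariant, and that it generalizes both the Gromov boundary and the contracting boundary. We give a short, self-contained proof. Continuity of boundary maps comes from one application of the Arzel\`a--Ascoli theorem. Visibility comes from an inequality for paths with one corner. The same inequality shows, with no division into cases, that Morse geodesics in $\CAT$ spaces are uniformly contracting.
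\end{abstract}

\maketitle

\section{Introduction and Background}

A quasi-isometry between proper hyperbolic geodesic spaces induces a homeomorphism of their boundaries \cite{Gromov}. For $\CAT$ spaces this is false, by an example of Croke and Kleiner \cite{CK}. Charney and Sultan \cite{CS} restored invariance by keeping only the contracting rays and giving them a direct limit topology. Cordes \cite{Cordes} carried the construction over to every proper geodesic space $X$ by using Morse rays. The result is the \emph{Morse boundary} $\bm X$. This paper gives a simpler proof of his main theorem about it.

The original proof establishes slimness of Morse triangles and a uniform fellow-traveling estimate. It uses the estimate to build neighborhood bases, and then follows those neighborhoods through a change of basepoint and through a quasi-isometry. It also uses a lemma on the Morse gauge of a limit of rays, later corrected by Cordes, Sisto and Zbinden \cite{CSZ}. A second approach, due to Cordes and Hume \cite{CH}, covers $X$ by hyperbolic subspaces and identifies $\bm X$ with the direct limit of their Gromov boundaries. This gives metric information as well, and draws on the theory of those boundaries.

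For $\CAT$ spaces, \cite{Cordes} quotes the quantitative equivalence of the Morse and contracting properties \cite[Theorem 2.9]{CS}, which refines a theorem of Sultan \cite{Sultan}. The hard direction is proved in \cite{CS} with five-segment quasi-geodesics and three cases. Cashen's short proof \cite{Cashen} also has three cases, and it starts from the characterization of Morse sets by recurrence. Versions for other classes of spaces appear in \cite{SZ, DSZ}.

We will only need to concatenate two paths at a time. It is well known that one may leave a quasi-geodesic at its nearest point to $z$, head straight for $z$, and still have a quasi-geodesic; see \cite[Lemma 2.6]{CS} and the proofs of \cite[Lemmas 2.2 and 2.3]{Cordes}. Our key lemma says that the turning point can be far from nearest.

\begin{key}
Let $\sigma$ be a $(\lambda,\epsilon)$-quasi-geodesic segment ending at $w$ in a geodesic space $X$. Let $z\in X$ and $c\geq 0$, and suppose that
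\[
d(z,w)\leq d(z,u)+\tfrac12 d(u,w)+c \qquad\text{for all } u\in\sigma .
\]
Then the concatenation $\sigma\cup[w,z]$ is a $(4\lambda+3,\epsilon+c)$-quasi-geodesic.
\end{key}

The term $\frac12 d(u,w)$ lets us choose $w$ by minimizing a distance function tilted by a linear term. This is what shortens the $\CAT$ argument. (Minimizers of an auxiliary function also stand in for nearest points in \cite[Section 6.3]{DSZ}, for a different purpose.)

The other simplification is topological. We test closed subsets of $\bm X$ directly on convergent sequences of rays. Continuity then only requires a limit ray to be at \emph{some} finite distance from the expected ray, and to have \emph{some} Morse gauge. So we need no fellow-traveling constant, no neighborhood bases, no slimness of Morse triangles, and neither version of the limit lemma. With these two ideas we prove:

\begin{main}[Cordes \cite{Cordes}]
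Let $X$ be a proper geodesic space. With the direct limit topology, $\bm X$ does not depend on the basepoint, and the following hold.
\begin{enumerate}
\item Any two distinct points of $\bm X$ are the ends of a Morse bi-infinite geodesic. Its gauge depends only on the gauges of rays representing the two points from a common basepoint.
\item Every quasi-isometry from $X$ to a proper geodesic space $Y$ induces a homeomorphism $\bm X\to\bm Y$.
\item As a topological space, $\bm X$ is the Gromov boundary when $X$ is hyperbolic, and the contracting boundary when $X$ is $\CAT$.
\end{enumerate}
\end{main}

Section \ref{sec:properties} contains the geometric estimates, and Section \ref{sec:boundary} deduces the theorem. The only results we quote are the Arzel\`a--Ascoli theorem and three textbook facts about $\CAT$ spaces, all stated below. In particular, we prove both directions of the Charney--Sultan equivalence, and we prove that rays in a hyperbolic space are uniformly Morse. Steps that follow earlier arguments are credited where they occur.

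\subsection{Basic Definitions and Theorems}

From now on $X$ and $Y$ are proper geodesic spaces. A \emph{ray} is a unit speed geodesic with domain $[0,\infty)$, and $[x,y]$ denotes a geodesic from $x$ to $y$. We use the same letter for a path and its image, and we put $\Ncal_r(Z)=\{x\mid d(x,Z)\leq r\}$. Convergence of geodesics means uniform convergence on compact sets.

\begin{defn}[quasi-isometry; quasi-geodesic]
A map $f$ is a \emph{$(\lambda,\epsilon)$-quasi-isometric embedding} if
\[
\lambda^{-1}d(x,y)-\epsilon\leq d(f(x),f(y))\leq\lambda d(x,y)+\epsilon
\]
for all $x,y$. If its domain is an interval, it is a \emph{$(\lambda,\epsilon)$-quasi-geodesic}; continuity is not required. We abbreviate $(L,L)$ to $L$. A quasi-isometric embedding $f\colon X\to Y$ is a \emph{quasi-isometry} if it has a \emph{quasi-inverse}, that is, a quasi-isometric embedding $g\colon Y\to X$ such that $gf$ and $fg$ move points a bounded distance.
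\end{defn}

\begin{defn}[Morse sets]
A \emph{Morse gauge} is any function $N\colon[1,\infty)\times[0,\infty)\to[0,\infty)$. A non-empty closed set $Z\subset X$, such as a geodesic, is \emph{$N$-Morse} if every $(\lambda,\epsilon)$-quasi-geodesic with endpoints in $Z$ lies in $\Ncal_{N(\lambda,\epsilon)}(Z)$.
\end{defn}

\begin{rem}\label{rem:ends}
If $Z$ is $N$-Morse, then a $(\lambda,\epsilon)$-quasi-geodesic with endpoints in $\Ncal_r(Z)$ stays within $r+N(\lambda,\epsilon+2r)$ of $Z$. Indeed, redefining its two endpoints to be nearest points of $Z$ gives a $(\lambda,\epsilon+2r)$-quasi-geodesic.
\end{rem}

\begin{rem}\label{rem:asymp}
Rays $\alpha,\beta$ are \emph{asymptotic} if $d(\alpha(t),\beta(t))$ is bounded. This holds as soon as $\beta\subset\Ncal_r(\alpha)$ for some $r$, because $d(\alpha(s),\beta(t))\leq r$ forces $|s-t|\leq r+d(\alpha(0),\beta(0))$.
\end{rem}

We use the Arzel\`a--Ascoli theorem in the following form. Suppose $\gamma_n$ are geodesics in $X$, the points $\gamma_n(0)$ form a bounded set, and the domains tend to $[0,\infty)$ or to $\mathbb{R}$. Then a subsequence converges to a ray or to a bi-infinite geodesic, respectively.

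When $X$ is $\CAT$, we use triangle comparison and these facts from \cite[II.1.4, II.2.4 and II.8]{BH}:
\begin{itemize}
\item balls are convex;
\item nearest point projection to a geodesic is well defined and $1$-Lipschitz;
\item the visual boundary is the space of rays from any fixed point, with the (metrizable) topology of uniform convergence on compact sets.
\end{itemize}

\section{Properties of Morse Geodesics}\label{sec:properties}

We begin with the inequality from the introduction.

\begin{proof}[Proof of the Key Lemma]
Only points on different pieces need checking. Let $u$ be the point of $\sigma$ at time $\tau$ before its end, and let $v\in[w,z]$. Their parameters differ by $\tau+d(w,v)$. The upper bound is immediate from $d(u,v)\leq\lambda\tau+\epsilon+d(w,v)$. For the lower bound, the hypothesis gives
\begin{align*}
d(w,v)=d(z,w)-d(z,v)&\leq d(u,v)+\tfrac12 d(u,w)+c\\
&\leq \tfrac32 d(u,v)+\tfrac12 d(w,v)+c .
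\end{align*}
Hence $d(w,v)\leq 3d(u,v)+2c$ and $d(u,w)\leq 4d(u,v)+2c$. Since $\tau\leq\lambda(d(u,w)+\epsilon)$, we obtain
\[
\tau+d(w,v)\leq(4\lambda+3)\bigl(d(u,v)+\epsilon+c\bigr).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:union}
If two $N$-Morse sets have a common point $z$, then their union is $N'$-Morse, where $N'$ depends only on $N$.
\end{cor}

\begin{proof}
It suffices to treat a $(\lambda,\epsilon)$-quasi-geodesic $\sigma$ with one endpoint in each set. Cut it at a point $w$ with $d(z,w)\leq d(z,\sigma)+1$. Each half, oriented towards $w$ and followed by $[w,z]$, is a $(4\lambda+3,\epsilon+1)$-quasi-geodesic with both endpoints in one of the two sets.
\end{proof}

The next lemma is a coarse intermediate value theorem. It lets us reverse an inclusion in a neighborhood of a ray.

\begin{lem}\label{lem:ivt}
Let $\alpha$ be a ray from $p$ and let $\sigma\subset\Ncal_r(\alpha)$ be an $L$-quasi-geodesic. If $d(p,\sigma(s))\leq T\leq d(p,\sigma(t))$, then $\sigma$ comes within $2r+2L$ of $\alpha(T)$ at some time between $s$ and $t$.
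\end{lem}

\begin{proof}
Go from $s$ to $t$ in steps of size at most $1$. Each step changes the distance to $p$ by at most $2L$, so we meet a point $x\in\sigma$ with $|d(p,x)-T|\leq 2L$. Choose $T'$ with $d(x,\alpha(T'))\leq r$. Then $|T'-T|\leq r+2L$, so $d(x,\alpha(T))\leq 2r+2L$.
\end{proof}

Its first consequence is that a ray near a Morse ray is Morse, with a gauge that does not depend on where it starts.

\begin{lem}\label{lem:near}
If $\alpha$ is an $N$-Morse ray and $\beta\subset\Ncal_r(\alpha)$ is a ray, then $\beta$ is $N'$-Morse, where $N'$ depends only on $N$ and $r$.
\end{lem}

\begin{proof}
Put $p=\alpha(0)$ and $T=d(p,\beta)$. By Lemma \ref{lem:ivt}, the tail $\alpha([T,\infty))$ lies in $\Ncal_{2r+2}(\beta)$. Let $\sigma$ be an $L$-quasi-geodesic with endpoints on $\beta$. It suffices to bound the distance from each $\sigma(t)$ to this tail in terms of $N,r,L$.

By Remark \ref{rem:ends}, $\sigma\subset\Ncal_R(\alpha)$ with $R=R(N,r,L)$. If $d(p,\sigma(t))\geq T$, then Lemma \ref{lem:ivt} with $s=t$ puts $\sigma(t)$ within $2R+2L$ of the tail. Otherwise, since both endpoints of $\sigma$ are at distance at least $T$ from $p$, that lemma gives times $t_1\leq t\leq t_2$ at which $\sigma$ is within $2R+2L$ of $\alpha(T)$. Then $t_2-t_1\leq L(4R+5L)$, which bounds $d(\sigma(t),\alpha(T))$.
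\end{proof}

Its second consequence is that the image of a Morse ray under a quasi-isometry can be straightened. The construction is the usual one, as in \cite[Corollary 2.10]{CS} and \cite[Lemma 2.9]{Cordes}. We allow any basepoint in the target, so that changes of basepoint need no separate treatment.

\begin{lem}\label{lem:straighten}
Fix a quasi-isometry $f\colon X\to Y$, points $p\in X$ and $q\in Y$, and a gauge $N$. There are $C$ and $N'$ such that, for every $N$-Morse ray $\alpha$ from $p$, some $N'$-Morse ray $\beta$ from $q$ is at Hausdorff distance at most $C$ from $f\alpha$.
\end{lem}

\begin{proof}
Fix a quasi-inverse $g$. In this proof, \emph{uniform} bounds are those that depend only on $f,g,p,q,N$.

Let $\beta_n=[q,f\alpha(n)]$, and let the ray $\beta$ be the limit of a subsequence. The paths $g\beta_n$ are uniform quasi-geodesics, and their endpoints $g(q)$ and $gf\alpha(n)$ are uniformly close to $\alpha$. By Remark \ref{rem:ends} they lie in a uniform neighborhood of $\alpha$. Since $g$ is a quasi-isometric embedding, so does $g\beta$.

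Conversely, $g\beta$ is unbounded, so by Lemma \ref{lem:ivt} it passes uniformly close to $\alpha(T)$ for every $T\geq d(p,g(q))$. The rest of $\alpha$ is within $2d(p,g(q))$ of $g(q)$. Thus the Hausdorff distance between $g\beta$ and $\alpha$ is uniformly bounded. Applying $f$ gives $C$.

Finally, let $\sigma$ be an $L$-quasi-geodesic with endpoints on $\beta$. Then $g\sigma$ has endpoints near $\alpha$, so it stays near $\alpha$ by Remark \ref{rem:ends}. Hence $\sigma$ stays near $f\alpha$, and therefore near $\beta$. For fixed $L$ all these bounds are uniform, which gives $N'$.
\end{proof}

It remains to compare the Morse and contracting properties. One direction is the classical projection argument; see for instance \cite{AK, Sultan}. We state it in a form that serves both hyperbolic and $\CAT$ spaces.

\begin{lem}\label{lem:contracting}
Let $\gamma$ be a geodesic, let $\pi\colon X\to\gamma$ send each point to a nearest point, and let $D>0$. Suppose that $d(\pi(x),\pi(y))\leq D$ whenever $d(x,y)+D<d(x,\gamma)$. Then $\gamma$ is $N$-Morse, where $N$ depends only on $D$.
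\end{lem}

\begin{proof}
Let $\sigma$ be an $L$-quasi-geodesic with endpoints on $\gamma$. Cut its domain into intervals of length $2LD$, the last possibly shorter, and let $x_0,\dots,x_m$ be the images of their endpoints. Each piece of $\sigma$ has diameter at most $J=2L^2D+L$. Call $x_i$ \emph{far} if $d(x_i,\gamma)>J+D$; note that $x_0$ and $x_m$ are not far.

Let $x_{i+1},\dots,x_{i+k-1}$ be a maximal run of far points. Each of the $k$ steps from $x_i$ to $x_{i+k}$ has a far end, so it moves the projection by at most $D$. Therefore
\[
2D(k-1)-L\leq d(x_i,x_{i+k})\leq 2(J+D)+kD,
\]
and so $k\leq K=4+(2J+L)/D$. It follows that $\sigma$ stays within $KJ+J+D$ of $\gamma$.
\end{proof}

The other direction uses the full strength of the Key Lemma. The choice of the point $z$ at the end of the proof is adapted from the proof that slim geodesics are contracting in \cite[Theorem 2.14]{CS}.

\begin{prop}\label{prop:cat}
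Let $X$ be $\CAT$, let $\gamma$ be an $N$-Morse geodesic, and let $\pi$ be the nearest point projection to $\gamma$. If $d(x,y)\leq d(x,\gamma)$, then $d(\pi(x),\pi(y))\leq 56N(7,0)$.
\end{prop}

\begin{proof}
Put $R=N(7,0)$. We first show that for all $x,z\in X$,
\begin{equation}\label{eq:ball}
d(x,z)\leq d(x,\gamma)\ \text{ and }\ d(z,\gamma)\leq R
\quad\Longrightarrow\quad d(\pi(x),z)\leq 28R .
\end{equation}
Write $a=\pi(x)$ and $s=d(a,z)$, and assume $s>0$. Let $w\in[a,x]$ minimize
\[
\phi(u)=d(\pi(z),u)-\tfrac12 d(a,u),\qquad u\in[a,x].
\]
For $u\in[a,w]$, the inequality $\phi(w)\leq\phi(u)$ reads
$d(\pi(z),w)\leq d(\pi(z),u)+\frac12 d(u,w)$.
By the Key Lemma, $[a,w]\cup[w,\pi(z)]$ is a $(7,0)$-quasi-geodesic, and its endpoints are on $\gamma$. Hence $d(a,w)=d(w,\gamma)\leq R$, which gives $\phi(w)\geq s-\frac52R$.

Since $d(x,z)\leq d(x,a)$, we have $s\leq 2d(x,a)$, so there is a point $u\in[a,x]$ with $d(a,u)=s/2$. For the same reason, the Euclidean comparison triangle for $a,x,z$ has at most a right angle at $a$. Thus $d(z,u)\leq\frac{\sqrt5}{2}s\leq\frac98s$, and
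\[
s-\tfrac52R\leq\phi(w)\leq\phi(u)\leq R+\tfrac98s-\tfrac14s .
\]
This gives $s\leq 28R$ and proves \eqref{eq:ball}.

Now let $d(x,y)\leq d(x,\gamma)$, and put $a=\pi(x)$ and $b=\pi(y)$. Let $z$ be the point of $[a,y]$ nearest to $b$. The Key Lemma applies to $[a,z]\cup[z,b]$, so $d(z,\gamma)\leq R$. Convexity of balls gives $d(x,z)\leq d(x,\gamma)$. Projection to $[a,y]$ fixes $y$ and sends $b$ to $z$, so $d(y,z)\leq d(y,b)=d(y,\gamma)$. By \eqref{eq:ball}, both $a$ and $b$ are within $28R$ of $z$.
\end{proof}

\section{The Morse Boundary}\label{sec:boundary}

We recall the definition from \cite[Section 3]{Cordes}.

\begin{defn}[Morse boundary]\label{def:boundary}
Fix $p\in X$. Let $\bm X_p$ be the set of asymptotic classes $[\alpha]$ of Morse rays from $p$, and let $\bm^N X_p$ be the set of classes of $N$-Morse rays from $p$. Write $\xi_n\to\xi$ in $\bm^N X_p$ if the $\xi_n$ have $N$-Morse representatives from $p$ such that every subsequence of these has a further subsequence converging to a ray in the class $\xi$. A subset of $\bm^N X_p$ is closed if it contains the limits of its sequences.

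For $N\leq N'$, the inclusion $\bm^N X_p\subset\bm^{N'}X_p$ preserves convergence, so it is continuous. The \emph{Morse boundary} is the direct limit of these spaces. That is, $B\subset\bm X_p$ is closed when $B\cap\bm^N X_p$ is closed in $\bm^N X_p$ for every $N$.
\end{defn}

Call a convergent sequence $\alpha_n\to\alpha$ of rays from $p$ \emph{controlled} if a single Morse gauge serves for $\alpha$ and all the $\alpha_n$. Since we may take the maximum of two gauges, it is enough that the $\alpha_n$ share a gauge and that $\alpha$ is Morse. Controlled sequences determine the topology.

\begin{lem}\label{lem:closed}
A set $B\subset\bm X_p$ is closed if and only if $[\alpha]\in B$ for every controlled sequence $\alpha_n\to\alpha$ with all $[\alpha_n]\in B$.
\end{lem}

\begin{proof}
A controlled sequence gives $[\alpha_n]\to[\alpha]$ in some $\bm^N X_p$, so the condition is necessary. Conversely, assume the condition, and let $\xi_n\to\xi$ in $\bm^N X_p$ with $\xi_n\in B$. Along a subsequence, $N$-Morse representatives of the $\xi_n$ converge to a ray $\alpha$ in the class $\xi$. Being asymptotic to a Morse ray, $\alpha$ is Morse by Lemma \ref{lem:near}. So this subsequence is controlled, and $\xi\in B$.
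\end{proof}

We can now prove basepoint independence and part (2) of the Main Theorem together.

\begin{prop}[Quasi-isometry invariance]\label{prop:qi}
For any $p\in X$ and $q\in Y$, a quasi-isometry $f\colon X\to Y$ induces a homeomorphism $\bm f\colon\bm X_p\to\bm Y_q$. In particular, taking $f$ to be the identity, $\bm X_p$ is independent of $p$.
\end{prop}

\begin{proof}
Set $\bm f[\alpha]=[\beta]$, where $\beta$ is a Morse ray from $q$ at finite Hausdorff distance from $f\alpha$. Such a ray exists by Lemma \ref{lem:straighten}. By Remark \ref{rem:asymp}, $[\beta]$ depends only on $[\alpha]$, and a quasi-inverse of $f$ induces the inverse map. By symmetry, it remains to show that $\bm f$ is continuous.

Let $B\subset\bm Y_q$ be closed, and let $\alpha_n\to\alpha$ be controlled with $\bm f[\alpha_n]\in B$. By Lemma \ref{lem:closed}, we must show that $\bm f[\alpha]\in B$. Lemma \ref{lem:straighten} provides $N'$-Morse rays $\beta_n,\beta$ from $q$ within Hausdorff distance $C$ of $f\alpha_n,f\alpha$, with $N'$ and $C$ independent of $n$. Pass to a subsequence so that $\beta_n$ converges to a ray $\gamma$.

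Say $f$ is an $L$-quasi-isometric embedding, and fix $t$. For large $n$ we have $d(\alpha_n(t),\alpha(t))\leq 1$, so $\beta_n$ meets the closed ball of radius $C+2L$ about $f\alpha(t)$. Hence $\gamma$ meets this ball too. As $t$ was arbitrary, $\beta\subset\Ncal_{2C+2L}(\gamma)$. So $\gamma$ is asymptotic to $\beta$, and it is Morse by Lemma \ref{lem:near}. Thus $\beta_n\to\gamma$ is controlled, and $\bm f[\alpha]=[\gamma]\in B$.
\end{proof}

We turn to part (3). A ray $\gamma$ in a $\CAT$ space, with projection $\pi$, is \emph{$D$-contracting} if $d(x,y)<d(x,\gamma)$ implies $d(\pi(x),\pi(y))<D$. Let $\partial_c^D X_p$ be the subspace of the visual boundary formed by the $D$-contracting rays from $p$. The \emph{contracting boundary} $\partial_c X_p$ of \cite{CS} is the direct limit of these subspaces over $D\in\mathbb{N}$.

\begin{thm}
If $X$ is $\CAT$, then $\bm X_p=\partial_c X_p$ as topological spaces.
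\end{thm}

\begin{proof}
By Lemma \ref{lem:contracting} and Proposition \ref{prop:cat}, a family of rays has a common Morse gauge if and only if it has a common contraction constant. So the two sets agree, and the controlled sequences are exactly the sequences that converge within some $\partial_c^D X_p$. Each $\partial_c^D X_p$ is metrizable, so the criterion of Lemma \ref{lem:closed} also describes the closed subsets of $\partial_c X_p$.
\end{proof}

A space is \emph{$\delta$-hyperbolic} if each side of any geodesic triangle lies in the $\delta$-neighborhood of the other two. Its Gromov boundary $\partial X$ consists of the classes of all rays from $p$. It is topologized by the convergence rule of Definition \ref{def:boundary}, with no restriction on the rays \cite[III.H.3.5]{BH}.

\begin{thm}
If $X$ is $\delta$-hyperbolic, then $\bm X_p=\partial X$ as topological spaces.
\end{thm}

\begin{proof}
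Let $\gamma$ be a ray and suppose $d(x,y)+2\delta<d(x,\gamma)$. Let $a,b\in\gamma$ be nearest to $x,y$, and let $m\in\gamma$ be midway between $a$ and $b$. Then $d(m,[x,y])>2\delta$. Geodesic quadrilaterals are $2\delta$-slim, so $m$ is within $2\delta$ of a point $u\in[x,a]\cup[y,b]$. One of $a,b$ is a nearest point of $\gamma$ to $u$, so it is within $2\delta$ of $u$ and within $4\delta$ of $m$. Hence $d(a,b)\leq 8\delta$.

By Lemma \ref{lem:contracting} with $D=8\delta+1$, all rays are $N_0$-Morse for a single gauge $N_0$. For every $N\geq N_0$, the spaces $\bm^N X_p$ and $\partial X$ therefore have the same definition, and so the direct limit is $\partial X$.
\end{proof}

Part (1) completes the proof of the Main Theorem. As in \cite[Proposition 3.11]{Cordes}, the geodesic is a limit of segments joining the two rays.

\begin{prop}[Visibility]
Let $\alpha_1,\alpha_2$ be $N$-Morse rays from $p$ that are not asymptotic. There is a bi-infinite geodesic whose two halves are asymptotic to $\alpha_1$ and $\alpha_2$, and which is $N'$-Morse with $N'$ depending only on $N$.
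\end{prop}

\begin{proof}
Put $R=N(7,0)$ and $\gamma_n=[\alpha_1(n),\alpha_2(n)]$, and let $w_n\in\gamma_n$ be nearest to $p$. For $i=1,2$, follow $\gamma_n$ from $\alpha_i(n)$ to $w_n$ and then follow $[w_n,p]$. By the Key Lemma this path is a $(7,0)$-quasi-geodesic, so it lies in $\Ncal_R(\alpha_i)$.

The points $w_n$ form a bounded set. Otherwise a subsequence of the segments $[w_n,p]$, reversed, would converge to a ray in $\Ncal_R(\alpha_1)\cap\Ncal_R(\alpha_2)$. By Remark \ref{rem:asymp}, that ray would be asymptotic to both $\alpha_1$ and $\alpha_2$.

Parametrize $\gamma_n$ so that $\gamma_n(0)=w_n$. Both halves have length at least $n-d(p,w_n)$, so a subsequence converges to a bi-infinite geodesic $\gamma$. The halves of $\gamma$ lie in $\Ncal_R(\alpha_1)$ and $\Ncal_R(\alpha_2)$ respectively, so they are asymptotic to $\alpha_1$ and $\alpha_2$. By Lemma \ref{lem:near} they have a Morse gauge depending only on $N$. By Corollary \ref{cor:union}, so does $\gamma$.
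\end{proof}

\end{document}
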